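\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{constr}[theo]{Construction}
\newtheorem{expl}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\frS}{\mathfrak{S}}
\newcommand{\tC}{\tilde C}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\Sing}{Sing}

\title{A James--Hopf map for\\configuration spaces of clusters}
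\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  \noindent Kranhold proved, by means of cellular $E_1$-algebras, that the bar
  construction of the space of labelled clusters on a line is a wedge of
  suspensions.

  We give a short proof of this theorem. The equivalence comes from an explicit
  natural map, and the argument reduces to the fact that a triangular
  substitution is an automorphism of a free group. We also give direct proofs
  of his two theorems on vertical configuration spaces. For the second one, the
  calculation of the stable homology, our proof also works unstably.
\end{abstract}

\section{Introduction and overview}

A \emph{cluster} in $\R^d$ is a non-empty finite set of particles. Given based
$\frS_k$-spaces $\bX=(X_k)_{k\ge1}$, there is a space $C(\R^d;\bX)$ of finite
collections of disjoint clusters, in which a cluster of size $k$ has a label in
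$X_k$ and is deleted when this label is the basepoint. The little $d$-cubes
operad acts on this space. If only clusters of size $1$ occur, then its $d$-fold
bar construction is $\Sigma^dX_1$ by \cite{May,Seg73}.

Kranhold \cite{Kra} determined the bar construction for arbitrary clusters on
the line. His answer uses the following notion.

\begin{quote}
  \textbf{Definition.} A non-empty collection of disjoint clusters on a line is
  \emph{entangled} if the union of their convex hulls is connected. Its
  \emph{entanglement type} $e$ records which particles, counted from left to
  right, share a cluster. We write $\bE$ for the set of entanglement types, and
  $\bX^{\wedge K(e)}$ for the smash product of the label spaces of the clusters
  of $e$.
\end{quote}

\begin{main}[{\cite[Thm.\,3.4]{Kra}}]\label{thm:A}
  For every well-based $\bX$, there is a weak equivalence
  \[\textstyle BC(\R;\bX)\simeq\Sigma Y,\qquad\text{where}\quad
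    Y\coloneqq\bigvee_{e\in\bE}\bX^{\wedge K(e)}.\]
\end{main}

The main purpose of this paper is to give a simpler proof of this theorem. One
would like to cut a configuration into its maximal entangled pieces and to read
these as a word in the James construction $JY$. This is not continuous, because
a piece may fall apart when one of its clusters is deleted. In \cite{Kra}, the
difficulty is overcome by filtering $C(\R;\bX)$, identifying each step with a
derived $E_1$-cell attachment through a comparison with attachments of monoids,
applying a theorem of Kupers and Miller on bar constructions of such
attachments, and splitting the resulting cofibre sequences.

We avoid all of these steps by listing \emph{every} entangled subconfiguration,
maximal or not. This defines an $E_1$-map $h\colon C(\R;\bX)\to JY$ which is
continuous and natural in $\bX$. Because of naturality, it suffices to study
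$Bh$ for discrete labels. There, $h$ is an endomorphism of a free monoid of the
form
\[y\longmapsto(\text{a word in letters with fewer clusters})\cdot y,\]
which becomes invertible on the free group. The details are in
\S\,\ref{sec:hopf}.

There are two further theorems in \cite{Kra}. They concern the subalgebra
$C(\R^{p,q};\bX)$ of $C(\R^{p+q};\bX)$ in which all clusters are
\emph{vertical}, that is, contained in a fibre of $\R^p\times\R^q\to\R^p$.

\begin{main}[{\cite[Thm.\,4.5]{Kra}}]\label{thm:B}
  For every equivariantly well-based $\bX$, the $E_q$-algebras
  $B^pC(\R^{p,q};\bX)$ and $C(\R^q;\Sigma^p\bX)$ are equivalent.
\end{main}

Here too we pass to discrete labels, after which one open cover and one
rescaling suffice (\S\,\ref{sec:scan}).

Finally, let $C_{r\times k}(\R^{p,1})$ be the space of $r$ unordered and
unlabelled vertical clusters of size $k$. Its homology can be expressed by
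twisted homology groups $M_\bullet(\R^{p+1};\alpha)$ of coloured configuration
spaces; see Definition~\ref{def:M} for the notation.

\begin{main}\label{thm:C}
  For $p,k\ge1$ and $r\ge0$, there are isomorphisms of graded abelian groups
  \begin{align*}
    H_\bullet(C_{r\times k}(\R^{p,1}))
    &\cong\textstyle\bigoplus_{r(\alpha)=r}M_{\bullet-p\cdot s(\alpha)}(\R^{p+1};\alpha),\\
    H_\bullet(C_{\infty\times k}(\R^{p,1}))
    &\cong\textstyle\bigoplus_{\lambda}M_{\bullet-p\cdot s(\lambda)}(\R^{p+1};\lambda[\infty]).
  \end{align*}
\end{main}

The second line is \cite[Thm.\,C]{Kra}, where it is deduced from
Theorems~\ref{thm:A} and~\ref{thm:B}, the group completion theorem, and a Snaith
splitting. The first line is left open in \cite[Outl.\,4.22]{BK} and
\cite[\S\,5]{Kra}. We prove both in \S\,\ref{sec:hom}, once more by admitting
entangled pieces that are not maximal. Sections~\ref{sec:hopf}, \ref{sec:scan},
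and~\ref{sec:hom} are logically independent, and none of them uses a result of
\cite{Kra} or \cite{BK}.

\paragraph{Related work}
The closest work is \cite{Kra}, which contains the only earlier proofs known to
us. The freeness of the monoid of partitions is observed there, and it settles
the case of labels in $S^0$ \cite[Ex.\,3.3]{Kra}. The map $h$ is modelled on
James's combinatorial extensions \cite{Jam}, which define the James--Hopf
invariants. Maps that collect all subobjects and are invertible by triangularity
also appear in stable splittings \cite{CMT} and for Gauss diagrams \cite{GPV}.
Working degreewise with free groups follows Milnor \cite{Mil}.

Section~\ref{sec:scan} is an instance of the scanning method of Segal and McDuff
\cite{Seg73,McD}. Cutting at unoccupied levels is familiar from \cite{GRW}, and
the description of the bar construction by intervals from \cite{AF}. The
filtration in \S\,\ref{sec:hom} and the description of its strata are due to
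Bianchi and Kranhold \cite[\S\,4]{BK}. For \emph{ordered} configurations, they
obtain a collapse from the smoothness of closures of strata \cite[\S\,3]{BK};
our immersed manifolds play a similar part.

\paragraph{Outlook}
The cell structure of \cite[Lem.\,3.13]{Kra} is of independent interest; we
bypass it and do not reprove it. We also do not address the $d$-fold bar
construction of $C(\R^d;\bX)$ for $d\ge2$.

\section{Basic constructions}\label{sec:basic}

We work with compactly generated spaces, and `equivalence' means weak homotopy
equivalence. The following definition is the one of \cite{Kra}.

\begin{defi}
  For a tuple $K=(k_1,\dots,k_r)$ of positive integers, let $\tC_K(\R^{p,q})$ be
  the space of tuples $(\vec z_1,\dots,\vec z_r)$ of disjoint, internally
  ordered, vertical clusters of sizes $k_1,\dots,k_r$. Put
  $\bX^K\coloneqq\prod_iX_{k_i}$ and $\bX^{\wedge K}\coloneqq\bigwedge_iX_{k_i}$.
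  Then $C(\R^{p,q};\bX)$ is the quotient of
  $\coprod_K\tC_K(\R^{p,q})\times\bX^K$ by three kinds of relations: labelled
  clusters may be renumbered; reordering a cluster of size $k$ is the same as
  letting $\frS_k$ act on its label; and a cluster with label $*$ may be
  deleted. We write its points as $\sum_i\vec z_i\otimes x_i$, and abbreviate
  $\R^{0,q}$ by $\R^q$. After identifying $\R$ with $(0,1)$, the little cubes
  operad $\cC_{p+q}$ acts by placing configurations in the cubes.
\end{defi}

On the line, we always order each cluster increasingly. This uses up the second
kind of relation, so $C(\R;\bX)$ depends only on the underlying based spaces
$X_k$.

\begin{defi}
  We call $\bX$ \emph{well-based} if each $X_k$ is a retract of a based cell
  complex, and \emph{equivariantly well-based} if each $X_k$ is an equivariant
  retract of a based $\frS_k$-cell complex.
\end{defi}

The first condition is the hypothesis of \cite[Thm.\,3.4]{Kra}. In the second,
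we allow all isotropy groups. It therefore covers the projectively cofibrant
sequences of \cite[Thm.\,4.5]{Kra} as well as trivial actions on well-based
spaces.

We use two standard facts.
\begin{itemize}
\item[(F1)] Geometric realisation commutes with colimits and finite products.
  For a \emph{good} simplicial space, that is, one whose degeneracies are closed
  cofibrations, it computes the homotopy colimit. In particular, levelwise
  equivalences of good simplicial spaces realise to equivalences
  \cite[\S\,11]{May}, \cite[App.\,A]{Seg74}.
\item[(F2)] On $\cC_1$-algebras with non-degenerate unit, the bar construction
  $B$ preserves equivalences. For topological monoids among them, it is
  naturally equivalent to the realisation of the nerve \cite{May,Tho},
  \cite[Cor.\,7.9]{Fie}.
\end{itemize}

\begin{rem}[Discrete labels]\label{rem:disc}
  The functor $C(\R^{p,q};-)$ commutes with realisation by (F1). It preserves
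  equivariant based homotopies, as these can be applied to all labels at once.
  It also takes split equivariant closed cofibrations to closed cofibrations:
  given an NDR structure $(u,H)$, apply $H$ to all labels and take the maximum
  of $u$ over the labels. For $C(\R;-)$, no equivariance is needed. In
  particular, the units of our algebras are non-degenerate.

  Put $\bL_n\coloneqq(\Sing_nX_k)_{k\ge1}$, a sequence of based $\frS_k$-sets.
  If $\bX$ is (equivariantly) well-based, then $|\bL_\bullet|\to\bX$ is an
  (equivariant) based homotopy equivalence by Whitehead's theorem. In
  Theorems~\ref{thm:A} and~\ref{thm:B}, we may therefore assume that
  $\bX=|\bL_\bullet|$. Then $C(\R^{p,q};\Sigma^j\bX)$ is, for each $j\ge0$, the
  realisation of the good simplicial space $C(\R^{p,q};\Sigma^j\bL_\bullet)$.
\end{rem}

\section{A James--Hopf map for clustered configuration spaces}\label{sec:hopf}

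In this section, we construct the map $h$ and prove Theorem~\ref{thm:A}.

\begin{defi}
  A collection of disjoint clusters in $\R$ with $n$ particles in total
  determines a partition of $\{1,\dots,n\}$, whose blocks we order by their
  minima. The collection is entangled exactly if $n\ge1$ and no set
  $\{1,\dots,m\}$ with $0<m<n$ is a union of blocks. Partitions with this
  property are the \emph{entanglement types} $e\in\bE$. The \emph{weight} $\#e$
  is the number of blocks, and $K(e)$ is the tuple of their sizes.

  Let $Y=Y(\bX)\coloneqq\bigvee_{e\in\bE}\bX^{\wedge K(e)}$, and let $JY$ be the
  free topological monoid on $Y$ with the basepoint as its unit. We regard
  monoids as $\cC_1$-algebras by multiplying from left to right.
\end{defi}

\begin{constr}\label{constr:h}
  Let $c=\sum_{i=1}^r\vec z_i\otimes x_i$, where the clusters are numbered in
  the order of their leftmost particles and labels $x_i=*$ are allowed. If the
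  clusters indexed by $S=\{i_1<\dots<i_w\}$ are entangled of type $e$, put
  \[y_S\coloneqq x_{i_1}\wedge\dots\wedge x_{i_w}\in\bX^{\wedge K(e)}\subseteq Y.\]
  Order the subsets $S\subseteq\{1,\dots,r\}$ by the value of
  $\sum_{i\in S}2^i$ and define
  \[h\colon C(\R;\bX)\longrightarrow JY,\qquad
    h(c)\coloneqq\prod_{S\text{ entangled}}y_S.\]
  \begin{enumerate}
  \item \emph{The map is well-defined.} If $x_i=*$, then $y_S=*$ whenever
    $i\in S$. The other factors are those of the configuration without
    $\vec z_i$, in the same order.
  \item \emph{It is continuous.} Over each component of $\tC_K(\R)$, it is a
    fixed product of projections $\bX^K\to\bX^{\wedge K(e)}$.
  \item \emph{It is a map of $\cC_1$-algebras.} If $c$ consists of
    $c_1,\dots,c_s$, placed from left to right in disjoint intervals, then every
    entangled subset lies in a single $c_j$, and the subsets of $c_j$ precede
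    those of $c_{j'}$ for $j<j'$. Thus $h(c)=h(c_1)\cdots h(c_s)$.
  \end{enumerate}
  The formula is visibly natural in $\bX$.
\end{constr}

\begin{expl}
  For the three clusters $\{1,3\}$, $\{2,5\}$, $\{4,6\}$, we get
  $h(c)=y_1\,y_2\,y_{12}\,y_3\,y_{23}\,y_{123}$. As $x_2$ moves to the
  basepoint, $c$ falls apart into two separate clusters and $h(c)$ moves to
  $y_1\,y_3$.
\end{expl}

We prove Theorem~\ref{thm:A} in the following form, where $\Sigma Y\to BJY$ is
given by the $1$-simplices of the nerve that consist of a single letter.

\begin{theo}\label{thm:hopf}
  If $\bX$ is well-based, then both natural maps
  \[BC(\R;\bX)\xrightarrow{\ Bh\ }BJY\longleftarrow\Sigma Y\]
  are equivalences.
\end{theo}

If $\bX$ is discrete, then so is $JY$, and $h$ factors through the monoid
$M=M(\bX)\coloneqq\pi_0C(\R;\bX)$.

\begin{lem}\label{lem:hopf}
  If $\bX$ is discrete, then $C(\R;\bX)\to M$ and both maps
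  $BM\to BJY\leftarrow\Sigma Y$ are equivalences.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:hopf}]
  Like $C(\R;-)$, the functors $Y$ and $JY$ preserve based homotopies and
  realisations. By Remark~\ref{rem:disc}, we may assume $\bX=|\bL_\bullet|$.
  Put $M_n\coloneqq M(\bL_n)$ and $Y_n\coloneqq Y(\bL_n)$. Then $h$ is the
  composite
  \[C(\R;\bX)=|C(\R;\bL_\bullet)|\longrightarrow|M_\bullet|
    \longrightarrow|JY_\bullet|=JY.\]
  The first map is an equivalence of $\cC_1$-algebras by the lemma and (F1). By
  (F2), it remains to consider the maps
  $B|M_\bullet|\to B|JY_\bullet|\leftarrow\Sigma|Y_\bullet|$, with $B$ given by
  the nerve. Exchanging the two simplicial directions, we see that these are the
  realisations of the maps $BM_n\to BJY_n\leftarrow\Sigma Y_n$. The simplicial
  spaces involved come from bisimplicial sets and hence are good, so the lemma
  and (F1) finish the proof.
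\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hopf}]
  1.\enspace The space $C(\R;\bX)$ is a disjoint union of convex sets
  $\{t_1<\dots<t_n\}\subseteq\R^n$, one for each partition whose blocks carry
  labels different from $*$. Hence $C(\R;\bX)\to M$ is an equivalence. Cutting
  at the gaps in the union of the convex hulls factors each labelled partition
  uniquely into entangled ones. So $M$ is free on the set
  $Y\smallsetminus\{*\}$, as is $JY$.

  \medskip
  2.\enspace We recall why $\Sigma Y\to BJY$ is an equivalence. The
  non-degenerate simplices of the nerve are the factorisations of words into
  non-empty words. Filter by the total word length, so that stage $1$ is
  $\Sigma Y$. The factorisations of $y_1\cdots y_n$ are the faces of
  $[y_1|\cdots|y_n]$ that contain its first and its last vertex. Hence stage $n$
  arises from stage $n-1$ by attaching copies of $\Delta^n$ along the union of
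  the first and the last facet. For $n\ge2$, this union is a deformation retract
  of $\Delta^n$.

  \medskip
  3.\enspace By the first two steps, $BM$ and $BJY$ are both connected and
  aspherical, with fundamental group the free group $F$ on
  $Y\smallsetminus\{*\}$. We have to show that the endomorphism $\eta$ of $F$
  induced by $h$ is bijective. For a generator $y$, the set of all its clusters
  is entangled and comes last in our order. Therefore
  \[\eta(y)=v_y\cdot y,\]
  where $v_y$ is a word in generators of smaller weight. Let $F_w\subseteq F$ be
  the subgroup on the generators of weight at most $w$, so $F_0=1$. Suppose that
  $\eta$ restricts to an automorphism of $F_{w-1}$, and extend this to an
  automorphism $\varphi$ of $F_w$ by fixing the generators of weight $w$. Let
  $\psi$ fix $F_{w-1}$ and send each generator $y$ of weight $w$ to $v_yy$; its
  inverse is given by $y\mapsto v_y^{-1}y$. Then $\eta|_{F_w}=\psi\circ\varphi$
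  is an automorphism of $F_w$. As $F=\bigcup_wF_w$, we are done.
\end{proof}

The freeness result \cite[Cor.\,3.14]{Kra} now takes an explicit form.

\begin{cor}
  If $\bX$ is well-based and all $X_k$ are path-connected, then
  $h\colon C(\R;\bX)\to JY$ is itself an equivalence of $E_1$-algebras.
\end{cor}

\begin{proof}
  Source and target are path-connected, so $h$ is equivalent to $\Omega Bh$.
\end{proof}

\section{Scanning vertical configuration spaces}\label{sec:scan}

We turn to Theorem~\ref{thm:B}. Let $p\ge1$ and $d\coloneqq p+q$. A
$\cC_d$-algebra $A$ is, through its first coordinate, a $\cC_1$-algebra in
$\cC_{d-1}$-algebras. The $E_{d-1}$-algebra $BA$ is the homotopy colimit of the
resulting homotopy coherent simplicial object $[n]\mapsto A^n$. Homotopy
colimits of simplicial algebras are formed on underlying spaces, and $B$
commutes with them; see \cite[\S\S\,3.2.3, 4.4.2]{Lur}. We use the following
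strict diagram for $BA$.

\begin{constr}\label{constr:cuts}
  Let $I\coloneqq(-1,1)$, and let $\cP$ be the poset of non-empty finite subsets
  of $I$. For $S=\{a_0<\dots<a_n\}$, put $A_S\coloneqq A^n$, with one factor for
  each interval $[a_{j-1},a_j]$. For $T\subseteq S$, the map $A_S\to A_T$ drops
  the factors outside $[\min T,\max T]$ and multiplies the others according to
  how their intervals subdivide those of $T$. This diagram of
  $\cC_{d-1}$-algebras is the restriction of the above simplicial object along
  the forgetful functor $\cP^\op\to\Delta^\op$.

  This functor is homotopy final. Indeed, for each $m$, the pairs consisting of
  an $S\in\cP$ and a monotone map $S\to[m]$ are the simplices of a simplicial
  complex with vertex set $I\times[m]$. This complex is contractible, since any
  finite subcomplex lies in the star of $(a,m)$ for $a$ close to $1$.
  Consequently,
  \[BA\simeq\hocolim_{S\in\cP^\op}A_S,\]
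  and the homotopy colimit in $E_{d-1}$-algebras agrees with the one in spaces.
\end{constr}

\begin{lem}\label{lem:scan}
  For discrete $\bX$, there is an equivalence of $E_{d-1}$-algebras
  $BC(\R^{p,q};\bX)\simeq C(\R^{p-1,q};\Sigma\bX)$, natural in $\bX$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
  By Remark~\ref{rem:disc} and the lemma, we have equivalences of
  $E_{d-1}$-algebras
  \begin{align*}
    BC(\R^{p,q};\bX)&\simeq\hocolim_{[n]\in\Delta^\op}BC(\R^{p,q};\bL_n)\\
    &\simeq\hocolim_{[n]\in\Delta^\op}C(\R^{p-1,q};\Sigma\bL_n)
    \simeq C(\R^{p-1,q};\Sigma\bX).
  \end{align*}
  As $\Sigma\bX$ is again equivariantly well-based, we can repeat this $p$
  times.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scan}]
  Put $A\coloneqq C(\R^{p,q};\bX)$ and $Z\coloneqq C(\R^{p-1,q};\Sigma\bX)$. We
  write points of $A$ without labels $*$; their number of clusters is locally
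  constant. A vertical cluster in $\R^{p,q}$ is a pair $(s,\vec z)$ of a
  \emph{level} $s\in\R$ and a vertical cluster $\vec z$ in $\R^{p-1,q}$. Thus
  $A_S$ is the space of configurations with levels in
  $[\min S,\max S]\smallsetminus S$.

  Let $W$ be the quotient of $A$ in which clusters with level outside $I$ are
  forgotten. It is a $\cC_{d-1}$-algebra through the last $d-1$ coordinates. We
  compare both $BA$ and $Z$ with $W$, using maps of $\cC_{d-1}$-algebras that
  are natural in $\bX$.

  \medskip
  1.\enspace For $S\in\cP$, let $W_S\subseteq W$ be the open set of
  configurations without a level in $S$. These are the finite intersections of
  the open cover $(W_{\{a\}})_{a\in I}$ of $W$. For any open cover, the homotopy
  colimit of the finite intersections maps to the space by an equivalence
  \cite[Prop.\,3.2]{DI}, so $\hocolim_SW_S\simeq W$. Forgetting the clusters
  below level $\min S$ and above level $\max S$ gives maps $W_S\to A_S$, natural
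  in $S$. They are deformation retractions: translate these clusters outwards
  until they have left $I$. Construction~\ref{constr:cuts} now gives
  $BA\simeq W$ as $E_{d-1}$-algebras.

  \medskip
  2.\enspace Write $\Sigma X_k=X_k\wedge\bigl(\R/(\R\smallsetminus I)\bigr)$ and
  consider the continuous injection
  \[\iota\colon Z\to W,\qquad
    \textstyle\sum_i\vec z_i\otimes(x_i\wedge s_i)\mapsto
    \sum_i(s_i,\vec z_i)\otimes x_i.\]
  For $c=\sum_i(s_i,\vec z_i)\otimes x_i\in A$, let $\rho(c)$ be the minimum of
  $1$ and all numbers
  \[\max\bigl(|s_i|,\,|s_j|,\,\operatorname{dist}(\vec z_i,\vec z_j)\bigr),
    \qquad i\ne j,\]
  where $\operatorname{dist}$ is the least distance between a particle of
  $\vec z_i$ and one of $\vec z_j$. The function $\rho$ is continuous and
  positive. It does not depend on clusters with $|s_i|\ge1$, so it descends to
  $W$. For $t\in[0,1]$, let $\mu_t\colon W\to W$ multiply all levels of $c$ by
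  $1-t+2t/\rho(c)\ge1$. The same formula, with $\rho\circ\iota$, defines
  $\mu'_t\colon Z\to Z$. Both homotopies start at the identity, and
  $\iota\mu'_t=\mu_t\iota$.

  Two clusters with $|s_i|,|s_j|<\rho(c)$ have disjoint $\vec z_i$ and
  $\vec z_j$, so we can define
  \[\kappa\colon W\to Z,\qquad
    \kappa(c)\coloneqq\sum_{|s_i|<\rho(c)}\vec z_i\otimes
    \bigl(x_i\wedge 2s_i/\rho(c)\bigr).\]
  This is continuous, because a summand has label $*$ as soon as
  $|s_i|\ge\rho(c)/2$. We have $\iota\kappa=\mu_1$ and hence
  $\kappa\iota=\mu'_1$, so $\iota$ is a homotopy equivalence.
\end{proof}

Applying Theorem~\ref{thm:A} to $\Sigma^p\bX$, we recover
\cite[Cor.\,4.7]{Kra}.

\begin{cor}
  If $\bX$ is equivariantly well-based, then $B^{p+1}C(\R^{p,1};\bX)$ is
  equivalent to $\Sigma\bigvee_{e\in\bE}\Sigma^{p\cdot\#e}\bX^{\wedge K(e)}$.
\end{cor}

\section{Homology of vertical configuration spaces}\label{sec:hom}

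Fix $p,k\ge1$ and abbreviate $V_r\coloneqq C_{r\times k}(\R^{p,1})$, a smooth
manifold. Each cluster lies on the vertical line over a point of $\R^p$, its
\emph{foot}. A set of clusters is \emph{entangled} if they have a common foot
and are entangled on the line over it. The stabilisation $V_r\to V_{r+1}$ adds a
cluster far out in the first coordinate, and
$H_\bullet(C_{\infty\times k}(\R^{p,1}))$ is the colimit of the groups
$H_\bullet(V_r)$.

\begin{defi}\label{def:M}
  Let $\bE[k]\subseteq\bE$ consist of the types whose blocks all have size $k$,
  and let $e_0$ be its element of weight $1$. For a finitely supported family
  $\alpha=(\alpha_e)_{e\in\bE[k]}$ of non-negative integers, put
  \[\textstyle r(\alpha)\coloneqq\sum_e\alpha_e\cdot\#e,\qquad
    s(\alpha)\coloneqq\sum_e\alpha_e\cdot(\#e-1).\]
  Let $C^\alpha$ be the space of finite subsets of $\R^{p+1}$, coloured by
  $\bE[k]$, with $\alpha_e$ points of colour $e$. Let $\varepsilon^\alpha$ be
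  the local system with fibre $\mathbb Z$ on which a loop that permutes the
  points of colour $e$ by $\sigma_e$ acts by
  $\prod_e\operatorname{sg}(\sigma_e)^{p\cdot(\#e-1)}$. We put
  \[M_\bullet(\alpha)=M_\bullet(\R^{p+1};\alpha)\coloneqq
    H_\bullet(C^\alpha;\varepsilon^\alpha).\]
  Adding a distant point of colour $e_0$ induces maps
  $M_\bullet(\alpha)\to M_\bullet(\alpha+e_0)$. Their colimit depends only on
  $\lambda=(\alpha_e)_{e\ne e_0}$ and is called
  $M_\bullet(\R^{p+1};\lambda[\infty])$. Likewise, we write
  $s(\lambda)\coloneqq s(\alpha)$.
\end{defi}

\begin{constr}
  Let $\hat V_r\to V_r$ be the finite covering whose points are configurations
  together with a partition of their set of clusters into \emph{groups}. For
  $r(\alpha)=r$, let $N_\alpha\subseteq\hat V_r$ be the subspace where every
  group is entangled and $\alpha_e$ groups have type $e$. The groups need not be
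  maximal entangled sets.

  Asking the clusters of each group to have a common foot defines a closed
  submanifold of $\hat V_r$, on which the order of the particles of each group
  is locally constant. So $N_\alpha$ is a union of its components, of
  codimension $p\cdot s(\alpha)$, and the projection
  $f_\alpha\colon N_\alpha\to V_r$ is a proper immersion. Let
  $g_\alpha\colon N_\alpha\to C^\alpha$ record the lowest particle of each
  group, coloured by the type of the group.

  The clusters in a group of type $e$ are ordered by their lowest particles.
  Hence the differences of their feet provide canonical normal coordinates in
  $\R^{p\cdot(\#e-1)}$. The normal bundle of $N_\alpha$ is the sum of these
  vector spaces over all groups, so its orientation system is
  $g_\alpha^*\varepsilon^\alpha$. The transfer, the Thom isomorphism, and
  $g_\alpha$ together give
  \begin{align*}
    \Phi_\alpha\colon H_\bullet(V_r)\to
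    H_\bullet(\hat V_r,\hat V_r\smallsetminus N_\alpha)
    &\cong H_{\bullet-p\cdot s(\alpha)}(N_\alpha;g_\alpha^*\varepsilon^\alpha)\\
    &\to M_{\bullet-p\cdot s(\alpha)}(\alpha).
  \end{align*}
  The first line is the Gysin homomorphism of $f_\alpha$. It is natural for
  inclusions of open subsets of $V_r$, and by excision it is the usual Gysin
  homomorphism of a submanifold wherever $f_\alpha$ is an embedding.
\end{constr}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
  We show that $(\Phi_\alpha)_{r(\alpha)=r}$ is an isomorphism and commutes with
  stabilisation.

  \medskip
  1.\enspace Let $N^\circ_\alpha\subseteq N_\alpha$ be the open subset where the
  groups have disjoint convex hulls, that is, where they are the maximal
  entangled sets. Then $g_\alpha\colon N^\circ_\alpha\to C^\alpha$ is a homotopy
  equivalence. To define a section, let $\delta$ be the minimum of $1$ and all
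  distances in a coloured configuration, and replace each point of colour $e$ by
  a group of type $e$ that starts at this point and has spacing
  $\delta/(k\cdot\#e)$. Linear interpolation of heights, with the lowest
  particles fixed, deforms $N^\circ_\alpha$ onto this section.

  \medskip
  2.\enspace Let $U_s\subseteq V_r$ consist of the configurations with at least
  $r-s$ maximal entangled sets, so $U_{-1}=\varnothing$ and $U_r=V_r$. A point
  of $N_\alpha$ has $r-s(\alpha)$ groups, each contained in a maximal entangled
  set. Hence $U_s$ is the complement of the images of the $f_\alpha$ with
  $s(\alpha)>s$, and so it is open. For $s(\alpha)=s$, we have
  $f_\alpha^{-1}(U_s)=N_\alpha^\circ$. The map
  $\coprod_{s(\alpha)=s}N^\circ_\alpha\to U_s$ is an injective proper immersion,
  hence a closed embedding, and the complement of its image is $U_{s-1}$. By
  step~1, its Gysin sequence reads
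  \[\dots\to H_\bullet(U_{s-1})\to H_\bullet(U_s)\xrightarrow{(\Phi_\alpha)}
    \bigoplus_{s(\alpha)=s}M_{\bullet-p\cdot s}(\alpha)\to
    H_{\bullet-1}(U_{s-1})\to\dots,\]
  where we also write $\Phi_\alpha$ for its composite with
  $H_\bullet(U_s)\to H_\bullet(V_r)$.

  Suppose that $(\Phi_\alpha)_{s(\alpha)\le s-1}$ is an isomorphism on
  $H_\bullet(U_{s-1})$. As these maps are also defined on $H_\bullet(U_s)$, they
  provide a left inverse of $H_\bullet(U_{s-1})\to H_\bullet(U_s)$. The sequence
  thus breaks into split short exact sequences, and
  $(\Phi_\alpha)_{s(\alpha)\le s}$ is an isomorphism on $H_\bullet(U_s)$. By
  induction, we reach $s=r$, which is the first claim.

  \medskip
  3.\enspace Let $O\subseteq V_{r+1}$ be the open set where $r$ clusters have
  negative and one has positive first coordinate. Then $O\cong V_r\times Q$ for
  a convex open set $Q$, and the inclusion of $O$ represents the stabilisation.
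  Over $O$, the additional cluster can only form a group by itself. So
  $f_\beta^{-1}(O)$ is empty if $\beta_{e_0}=0$, and it is $N_\alpha\times Q$ if
  $\beta=\alpha+e_0$. In the second case, the normal orientations agree, and
  $g_\beta$ restricts, up to homotopy, to $g_\alpha$ followed by the
  stabilisation $C^\alpha\to C^{\alpha+e_0}$. Therefore our isomorphisms turn
  $H_\bullet(V_r)\to H_\bullet(V_{r+1})$ into the sum of the maps
  $M_{\bullet-p\cdot s(\alpha)}(\alpha)\to
  M_{\bullet-p\cdot s(\alpha)}(\alpha+e_0)$. Passing to the colimit over $r$
  gives the second claim.
\end{proof}

\end{document}
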